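# The hyperbolicity threshold for the Jensen polynomials of the partition function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N(d)$ be the least shift from which the degree $d$ Jensen polynomials of the partition function have only real zeros. The best known upper bound was $(3d)^{24d}(50d)^{3d^2}$, and Griffin, Ono, Rolen and Zagier expected polynomial growth. We determine $N(d)$ up to a bounded additive error. In particular $N(d)\sim 6\pi^{-2}d^2\log^2d$. We also find the asymptotic threshold for weakly holomorphic modular forms on $\mathrm{SL}_2(\mathbb Z)$, and its order of magnitude for partitions into $k$th powers and for plane partitions.

## 1. Introduction

The Jensen polynomials of a real sequence $a$ are
$$J_a^{d,n}(y)=\sum_{j=0}^d\binom dj a(n+j)y^j .$$
A polynomial is *hyperbolic* if all its zeros are real. Let $N_a(d)$ be the least $N$ such that $J_a^{d,n}$ is hyperbolic for all $n\ge N$. Write $N(d)=N_p(d)$ for the partition function $p$.

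### Previous results

Nicolas [Ni] and DeSalvo–Pak [DP] proved $N(2)=25$. Chen, Jia and Wang [CJW] proved $N(3)=94$ and conjectured that $N(d)$ is always finite. Griffin, Ono, Rolen and Zagier [GORZ] proved this, along with its analogue for weakly holomorphic modular forms. Larson and Wagner [LW] showed that $N(4)=206$, $N(5)=381$ and
$$N(d)\le(3d)^{24d}(50d)^{3d^2}.$$
To my knowledge this is still the best general bound. The authors of [GORZ] computed conjectural values for $d\le32$. They remarked that the true values "are probably of only polynomial growth", those in their table being about $10d^2\log d$.

For plane partitions, finiteness is due to Ono, Pujahari and Rolen [OPR], and Pandey [Pa] gave a superexponential bound. Recent general work on partition-type sequences, such as [BBR], keeps $d$ fixed.

### New results

For real $n>0$ define $x$, $\mu$ and $\sigma>0$ by
$$x=n+\frac d2-\frac1{24},\qquad \mu=\pi\sqrt{\frac{2x}3},\qquad \frac{\sigma\sqrt{1+\sigma}}{1+2\sigma}=\frac d\mu. \tag{1}$$
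Put
$$H=\mu\Big(\sqrt{1+\sigma}-\frac12\Big)-d\log\frac{4ex\sqrt{\sigma(1+\sigma)}}{d}+\frac14\log\frac{64}{(1+2\sigma)^2(4+5\sigma+2\sigma^2)},$$
$$\Theta_0=d\sqrt{\frac{\sigma}{1+\sigma}}-\frac{\pi d}2,\qquad \varphi=\operatorname{dist}(\Theta_0,\pi\mathbb Z).$$
We shall see that for large $d$ the function $H$ has exactly one zero $n=\nu$ in the range
$$d\log d\le\mu\le3d\log d. \tag{2}$$
With $\mu$ and $\varphi$ evaluated at $n=\nu$, set
$$N_*(d)=\nu+\frac{(1-3\varphi^2)\mu}{2\pi^2d}.$$

**Theorem 1.** *As $d\to\infty$,*
$$N(d)=N_*(d)+O(1).$$
*In particular,*
$$N(d)=\frac{6d^2}{\pi^2}\left(\log d+\frac32\log\log d+\log\frac{12\sqrt{2e}}{\pi^2}+O\Big(\frac{\log\log d}{\log d}\Big)\right)^2. \tag{3}$$
*Moreover, there is an absolute constant $C$ such that, for large $d$, no $J_p^{d,n}$ with $0\le n\le N(d)-C\log d$ is hyperbolic.*

So the growth is polynomial, but of order $d^2\log^2d$ rather than $d^2\log d$. For $d=8,16,32$ one finds $N_*(d)\approx1270.2,\ 6919.5,\ 35627.4$. The conjectural values in [GORZ] are $1269,\ 6917,\ 35627$. We do not compute the implied constants, so Theorem 1 does not certify individual entries of that table.

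The order of growth follows from a general theorem. Let $0<\alpha<1$ and $c,\kappa>0$. An eventually positive sequence $a$ has *type* $(\alpha,c,\kappa)$ if there is $\theta\in(0,1)$ and, for each large $n$, a holomorphic function $g_n$ on $|z-n|\le\theta n$ satisfying the following conditions uniformly as $n\to\infty$.

* **(A)** $g_n(z)=cz^\alpha+o(n^\alpha)$.
* **(B)** For integers $m\in[n,n+n^\alpha]$, the error $e_n(m)=1-e^{g_n(m)}/a(m)$ satisfies $|e_n(m)|\le e^{-(\kappa+o(1))n^\alpha}$.

We also consider an optional third condition.

* **(C)** For some fixed $\omega\in\mathbb C$ and the same $m$, we have $\operatorname{Re}\big(\omega(-1)^me_n(m)\big)\ge e^{-(\kappa+o(1))n^\alpha}$.

**Theorem 2.** *Let $a$ have type $(\alpha,c,\kappa)$, and let $d\to\infty$.*

1. $N_a(d)^\alpha\le\big(\frac{1-\alpha}{\alpha\kappa}+o(1)\big)\,d\log d$.
2. *If $a$ is integer-valued, then $N_a(d)^\alpha\ge\big(\frac{1-\alpha}{\alpha c}+o(1)\big)\,d\log d$.*
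3. *If (C) holds, then $N_a(d)^\alpha\sim\frac{1-\alpha}{\alpha\kappa}\,d\log d$.*

**Corollary 3.**

1. *For partitions into $k$th powers, $N_a(d)\asymp_k(d\log d)^{k+1}$.*
2. *For plane partitions, $N_a(d)\asymp(d\log d)^{3/2}$.*
3. *Let $\sum_{n\ge0}a(n)q^{n-\rho}$, with $\rho>0$, $a(0)\ne0$ and real coefficients, be a weakly holomorphic modular form on $\mathrm{SL}_2(\mathbb Z)$, possibly with a unitary multiplier system. Then $N_a(d)\sim(d\log d)^2/(4\pi^2\rho)$.*

### Method

The starting point is O'Sullivan's treatment of partitions into powers [OS]. He regards Wright's main term as a smooth function of $n$ and deduces log-concavity from the ratios of its shifts. He obtains explicit coefficients by using the saddle point of the elementary exponential factor alone. We use both ideas with the degree growing along with $n$.

The new tool is a criterion (Proposition 4) that turns information about ratios into hyperbolicity, uniformly in the degree. Bounds for derivatives at critical points, like the one in its proof, also appear in Holland's work on Riemann's $\xi$-function [Ho].

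The threshold comes from a competition between the first two Rademacher terms. Odlyzko [Od] found this mechanism, and the same leading term $6\pi^{-2}d^2\log^2d$, for the sign of the $d$th difference of $p(n)$. That problem concerns only the single value $J_p^{d,n}(-1)$.

## 2. A criterion for hyperbolicity

Let $d\ge2$ and $a_0,\dots,a_d>0$, and put $r_j=a_{j+1}/a_j$. In applications $a_j=a(n+j)$. Define
$$W_k(w)=\sum_{j=0}^k(-1)^j\binom kj a_jw^{k-j}.$$
Then $W_k'=kW_{k-1}$ and $W_d(w)=w^dJ_a^{d,n}(-1/w)$. All real zeros of $W_d$ are positive. Rolle's theorem, applied to $W_d$ and to $J_a^{d,n}$, gives
$$J_a^{d,n}\text{ hyperbolic}\ \Longrightarrow\ J_a^{d-1,n}\text{ and }J_a^{d-1,n+1}\text{ hyperbolic}. \tag{4}$$
If $w_1,\dots,w_d$ are the zeros of $W_d$, its first three coefficients give
$$\frac1d\sum_i(w-w_i)^2=(w-r_0)^2+(d-1)r_0(r_0-r_1). \tag{5}$$
So if $W_d$ is hyperbolic and $w$ is real, the AM–GM inequality gives
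$$|W_d(w)|\le a_0\big((w-r_0)^2+(d-1)r_0(r_0-r_1)\big)^{d/2}. \tag{6}$$

Let $\Delta$ denote the forward difference.

**Proposition 4.** *Let $0<h\le\eta\le1/10$. Put $b_j=r_j/r_0$ and*
$$B_{k,j}=\frac{d^j}{h^{j+1}}\,\frac{\Delta^jb_{k-j}}{j!}\qquad(1\le j\le k\le d-1).$$
*Suppose that*
$$|B_{k,1}+1|+\sum_{j=2}^k4^{j-1}|B_{k,j}|\le\eta\qquad(1\le k\le d-1). \tag{7}$$
*Then $W_d$ has $d$ simple real zeros, all satisfying $|w/r_0-1|<(2+5\eta)h$. If $W_d'(w')=0$, then for every $w$,*
$$|W_d(w)|\le|W_d(w')|\exp\Big(\frac{4d}h\Big|\frac w{w'}-1\Big|\Big). \tag{8}$$

*Proof.* Fix $w>0$. Put $z=w/r_0$, $G_j=a_jw^{-j}$ and
$$\gamma_k=\Big(\frac dh\Big)^k\frac{\Delta^kG_0}{k!}=\Big(-\frac d{hw}\Big)^k\frac{W_k(w)}{k!}.$$
Apply $\Delta^k$ to the identity $zG_{j+1}=b_jG_j$. The discrete Leibniz rule gives
$$z(\Delta^{k+1}G_0+\Delta^kG_0)=\sum_{j=0}^k\binom kj\Delta^jb_{k-j}\,\Delta^{k-j}G_0.$$
Equivalently,
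$$z\,\frac{k+1}d\,\gamma_{k+1}=\frac{b_k-z}h\,\gamma_k+\sum_{j=1}^kB_{k,j}\gamma_{k-j}\qquad(0\le k<d). \tag{9}$$
Since $b_0=1$ and $|B_{k,1}|\le1.1$, we have $|b_k-1|\le1.1h^2\le1.1\eta h$. Put $Z=|z-1|/h$.

*Suppose that $Z\ge2+5\eta$.* Then
$$\frac{|b_k-z|}h-\sum_j|B_{k,j}|\ge Z-1-2.1\eta\ge1+\eta Z\ge z.$$
Induction in (9) gives $0<\gamma_0\le|\gamma_1|\le\dots\le|\gamma_d|$. Hence $W_d(w)\ne0$.

*Suppose that $Z\le5/2$.* Consider the positive number $\max_{0\le i\le d}4^i|\gamma_i|$. If it were attained at $i=k-1$ with $1\le k\le d-1$, then (7) and (9) would give
$$|\gamma_{k-1}|\le\Big(\eta+\frac z{16}+\frac{Z+0.11}4\Big)|\gamma_{k-1}|\le0.84\,|\gamma_{k-1}|,$$
which is impossible. So the maximum is attained at $d-1$ or at $d$. In particular, $W_d(w)$ and $W_d'(w)$ do not both vanish.

The two cases show that (7) excludes multiple real zeros. Keep $a_0$ and $r_0$ fixed, and deform $(b_j)$ linearly to $(1-j/M)$, where $M=d/h^2>d$. Condition (7) is convex, and its left side vanishes at the endpoint. So (7) holds along the whole path, and the $b_j$ remain positive. The number of real zeros of $W_d$ is therefore constant along the path.

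At the endpoint $a_j=a_0(r_0/M)^jj!\binom Mj$. Then $W_d$ is a multiple of the Laguerre polynomial $L_d^{(M-d)}(Mw/r_0)$, which has $d$ real zeros. This proves the first assertion.

A critical point $w'$ lies between two zeros, so $Z\le5/2$ there. Since $\gamma_{d-1}=0$ at $w'$, we get $|\gamma_{d-i}|\le4^i|\gamma_d|$. This says that
$$|W_d^{(i)}(w')|\le\Big(\frac{4d}{hw'}\Big)^i|W_d(w')|,$$
and Taylor's formula gives (8). ∎

## 3. Proof of Theorem 2

**Lemma 5.** *Let $a$ have type $(\alpha,c,\kappa)$ and let $a_j=a(n+j)$. Suppose that $n\to\infty$, $2\le d=o(n^\alpha)$, and $h>0$ satisfies $h^2\sim c\alpha(1-\alpha)\,d\,n^{\alpha-2}$. Then*
$$r_0=1+O(n^{\alpha-1}),\qquad \log r_0=g_n'(n)+O(h^2/d),\qquad r_0-r_1=O(h^2/d).$$
*Uniformly in $k$, the left side of (7) is $o(1)+O(\delta_ne^{8d}h^{-d})$, where $\delta_n=\max_m|e_n(m)|$.*

*Proof.* Note that $h\to0$ and $d/(nh)\asymp(d/n^\alpha)^{1/2}\to0$. Let
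$$r(t)=\exp\big(g_n(n+t+1)-g_n(n+t)\big).$$
By (A) and Cauchy's estimates, $r(t)=1+O(n^{\alpha-1})$ for $|t|\le\theta n/2$, and $r'(t)\sim-h^2/d$ for $0\le t\le d$. Also $r_i=r(i)+O(\delta_n)$. These facts give the estimates for $r_0$ and $r_1$.

Split $b_i=r(i)/r_0+O(\delta_n)$. The first part contributes $-1+o(1)$ to $B_{k,1}$. For $j\ge2$, Cauchy's estimate gives
$$\frac{|\Delta^jr(k-j)|}{j!}\le\max_{[0,d]}\frac{|r^{(j)}|}{j!}\ll n^{\alpha-1}\Big(\frac4{\theta n}\Big)^j .$$
So the first part contributes $O\big((16d/(\theta nh))^{j-1}\big)$ to $4^{j-1}|B_{k,j}|$. These bounds sum to $o(1)$.

The second part contributes in total
$$\ll\delta_n\sum_{j=1}^{d-1}\frac{(8d)^j}{j!\,h^{j+1}}\le\delta_ne^{8d}h^{-d}.\qquad∎$$

With $Y=n^\alpha/d$ and $h$ as in the lemma, we have
$$\log\frac1h=\frac{1-\alpha}\alpha\log d+O(\log Y). \tag{10}$$

**Part 1.** Fix $L>(1-\alpha)/(\alpha\kappa)$ and suppose $Y\ge L\log d$. By (B) and (10),
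$$\frac1d\log\big(\delta_ne^{8d}h^{-d}\big)\le-(\kappa+o(1))Y+\frac{1-\alpha}\alpha\log d\longrightarrow-\infty$$
uniformly as $d\to\infty$. Lemma 5 and Proposition 4 show that $J_a^{d,n}$ is hyperbolic.

**Part 2.** Fix $0<L<(1-\alpha)/(\alpha c)$ and let $n=\lfloor(Ld\log d)^{1/\alpha}\rfloor$. Suppose that $N_a(d)\le n$. Write $W_{k,m}$ for $W_k$ formed at shift $m$. For $k\in\{d-1,d-2\}$, (4), (6) and Lemma 5 give
$$|W_{k,n}(1)|\le a(n)\,e^{O(d)}n^{(\alpha-1)k}=\exp\Big(\Big(cL-\frac{1-\alpha}\alpha+o(1)\Big)d\log d\Big).$$
Both values are integers, so both vanish when $d$ is large.

Now suppose that $W_{d-1,m}(1)=W_{d-2,m}(1)=0$ for some $m\ge n$. The polynomial $W=W_{d,m}$ is hyperbolic, and $W'(1)=W''(1)=0$. Since $(W'/W)'<0$ at real points where $W\neq0$, it follows that $W(1)=0$. The identity
$$W_{k,m+1}(1)=W_{k,m}(1)-W_{k+1,m}(1)$$
then gives $W_{d-1,m+1}(1)=W_{d-2,m+1}(1)=0$.

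By induction, $\Delta^{d-2}a(m)=0$ for all $m\ge n$. So $a$ is eventually a polynomial, which contradicts $\log a(m)\sim cm^\alpha$.

**Part 3.** Fix $0<L<(1-\alpha)/(\alpha\kappa)$ and let $n=\lfloor(Ld\log d)^{1/\alpha}\rfloor$. With $F(t)=e^{g_n(n+t)}r_0^{-t}$,
$$r_0^{-d}W_d(r_0)-(-1)^d\Delta^dF(0)=\sum_{j=0}^d(-1)^j\binom dj a(n+j)r_0^{-j}e_n(n+j). \tag{11}$$
For $|t|\le2d/h$, Taylor's theorem and Lemma 5 give $|F(t)|\le a(n)e^{O(d)}$. Cauchy's estimate on discs of radius $d/h$ then gives $|\Delta^dF(0)|\le a(n)h^de^{O(d)}$.

If $W_d$ is hyperbolic, (6) gives the same bound for $r_0^{-d}|W_d(r_0)|$. By (10), the left side of (11) then has modulus at most
$$a(n)\exp\Big(-\Big(\frac{1-\alpha}\alpha+o(1)\Big)d\log d\Big).$$
By (C), the right side has modulus at least $a(n)\exp(-(\kappa L+o(1))d\log d)$. This is a contradiction for large $d$. Hence $N_a(d)>n$, and part 1 completes the proof. ∎

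## 4. Proof of Corollary 3

**Powers.** Let $\phi(\rho,\beta;Z)=\sum_{j\ge0}Z^j/(j!\,\Gamma(\rho j+\beta))$ and $h_k=\zeta(-k)/2$. Put
$$f_k(z)=(2\pi)^{-k/2}(z+h_k)^{-3/2}\,\phi\Big(\tfrac1k,-\tfrac12;\ \Gamma(1+\tfrac1k)\zeta(1+\tfrac1k)(z+h_k)^{1/k}\Big).$$
Wright [W34, Theorem 1] proved that
$$a(n)=f_k(n)\big(1+O(e^{-\kappa n^{1/(k+1)}})\big)$$
for some $\kappa>0$; see also [OS, §6]. He also proved [W35] that, uniformly as $Z\to\infty$ in a sector about the positive axis,
$$\phi(\rho,\beta;Z)\sim\frac{U^{1/2-\beta}e^{(1+1/\rho)U}}{\sqrt{2\pi(\rho+1)}},\qquad U=(\rho Z)^{1/(\rho+1)}.$$
So (A) and (B) hold with $g_n=\log f_k$ and $\alpha=1/(k+1)$. Apply parts 1 and 2 of Theorem 2.

**Plane partitions.** The generating function satisfies $\log G(q)=\sum_{j\ge1}q^j/(j(1-q^j)^2)$. As $s\to0$ with $|\arg s|\le\pi/4$, we have uniformly
$$G(e^{-s})\sim e^{\zeta'(-1)}s^{1/12}e^{\zeta(3)/s^2}$$
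by [An, Lemma 6.1]. Put $\tau=(2\zeta(3)/n)^{1/3}$ and
$$f_n(z)=\frac1{2\pi i}\int_{\tau(1-i)}^{\tau(1+i)}G(e^{-s})e^{zs}\,ds.$$

With $s=\tau v$ and $z=\lambda n$, the exponent is $n\tau(\lambda v+v^{-2}/2)$. For $\lambda=1$, its real part on the path has a strict maximum at the nondegenerate saddle $v=1$. For $|\lambda-1|\le\theta$, with $\theta$ small and fixed, deform the path near $1$ through the saddle $\lambda^{-1/3}$. Laplace's method gives, uniformly,
$$f_n(z)\sim C_0z^{-25/36}e^{cz^{2/3}},\qquad c=\tfrac32(2\zeta(3))^{1/3},\quad C_0>0.$$
Thus (A) holds for $g_n=\log f_n$, with $\alpha=2/3$.

On the rest of the Cauchy contour, $q=e^{-\tau-it}$ with $\tau\le|t|\le\pi$. There the term $j=1$ of $\log G$ gives
$$\log\frac{|G(q)|}{G(|q|)}\le\frac{|q|}{|1-q|^2}-\frac{|q|}{(1-|q|)^2}\le-\frac{1+o(1)}{2\tau^2}.$$
For $n\le m\le n+n^{2/3}$, both $G(e^{-\tau})e^{m\tau}$ and $f_n(m)$ equal $e^{(c+o(1))n^{2/3}}$. This proves (B) for some $\kappa>0$. Apply parts 1 and 2 of Theorem 2.

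**Modular forms.** In weight $k$, the classical Hardy–Ramanujan–Rademacher expansion, truncated after denominator $2$, reads
$$a(n)=\sum_{0\le i<\rho}A_i(n-\rho)^{\frac{k-1}2}I_{k-1}\big(4\pi\sqrt{(\rho-i)(n-\rho)}\big)+(-1)^n(B+o(1))\,n^{\frac{2k-3}4}e^{2\pi\sqrt{\rho n}}.$$
Here $A_0B\ne0$, because the Kloosterman sums of moduli $1$ and $2$ have one term each. After changing the sign of $a$ if necessary, take $g_n$ to be the logarithm of the finite sum. Since $I_{k-1}(Z)\sim e^Z/\sqrt{2\pi Z}$ in a sector, the sequence has type $(\frac12,4\pi\sqrt\rho,2\pi\sqrt\rho)$ and satisfies (C). Apply part 3 of Theorem 2. ∎

## 5. The partition function near the threshold

Put $\mu(z)=\pi\sqrt{2z/3}$ and $f(z)=z^{-1}(1-1/\mu(z))e^{\mu(z)}$. Rademacher's formula, with Lehmer's remainder bound (see [LW, §2]), gives
$$4\sqrt3\,p(m)=f(z)+\frac{(-1)^m}{\sqrt2\,z}e^{\mu(z)/2}\big(1+O(z^{-1/2})\big),\qquad z=m-\tfrac1{24}. \tag{12}$$
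So $p$ has type $(\frac12,\pi\sqrt{2/3},\pi/\sqrt6)$. By Theorem 2, $J_p^{d,n}$ is hyperbolic for $\mu\ge3d\log d$ when $d$ is large.

From now on $d\to\infty$, and estimates are uniform in the range (2). Put
$$\varepsilon=2\sqrt{d/\mu},\qquad h=\frac d{\varepsilon x}.$$
Then $h^2=d\mu/(4x^2)$, which is admissible in Lemma 5. We often use
$$x\asymp\mu^2,\qquad\varepsilon^2\asymp\frac1{\log d},\qquad\frac{\varepsilon^2}d=\frac4\mu=o\Big(\frac1d\Big),\qquad dh^2+d^{-2}\ll\frac1\mu.$$

### 5.1. Main term and alternating term

For real $X$, let $w=\exp(\mu/(2x)-hX)$. With $t_j=j-d/2$, define
$$P(X)=4\sqrt3\sum_{j=0}^d(-1)^{d-j}\binom djp(n+j)w^{-t_j},\qquad Q(X)=\sum_{j=0}^d(-1)^{d-j}\binom djf(x+t_j)w^{-t_j}.$$
Each equals $(-1)^dw^{-d/2}W_d(w)$, for $a_j=4\sqrt3\,p(n+j)$ and $a_j=f(x+t_j)$ respectively. For both sequences,
$$\log r_0=\frac\mu{2x}+O\Big(\frac1x+h^2\Big)=\frac\mu{2x}+o(h). \tag{13}$$

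We have $\mu(x+t_j)=\mu+\mu t_j/(2x)+O(dh^2)$ and $x+t_j=x(1+O(1/\mu))$. Also, for $u=O(1/\mu)$,
$$\sum_j\binom dje^{ut_j}=\big(2\cosh(u/2)\big)^d=2^d(1+O(1/\mu)).$$
Hence (12) gives, for $|X|\le3$,
$$P(X)=Q(X)+(-1)^{n+d}E\,(1+O(1/\mu)),\qquad E=2^{d-1/2}e^{\mu/2}/x. \tag{14}$$

The sequence $f(m-1/24)$ satisfies Lemma 5 with $\delta_n=0$. So Proposition 4 applies to it with $\eta=o(1)$. By (13), $Q$ has $d$ simple real zeros, all with $|X|\le2+o(1)$. Call the $d-1$ open intervals between consecutive zeros *gaps*. By Rolle's theorem and (8), each gap contains a point $X'$ such that
$$|Q(X)|\le|Q(X')|\,e^{5d|X-X'|}\qquad(|X|\le3). \tag{15}$$

### 5.2. The saddle point

By residues,
$$Q(X)=\frac{d!}{2\pi i}\oint\frac{f(x+t)w^{-t}}{\prod_j(t-t_j)}\,dt.$$
Put $t=\varepsilon x\zeta$, with $\zeta$ on a circle of radius between $1/2$ and $2$. Since $\sum t_j=0$, the denominator is $t^{d+1}(1+O(dh^2))$. Therefore
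$$Q(X)=\frac{e^\mu}{x(\varepsilon x)^d}\,\frac{d!}{2\pi i}\oint e^{dS(\zeta)}\,\frac{1+O(1/\mu)}{1+\varepsilon\zeta}\,\frac{d\zeta}\zeta, \tag{16}$$
where
$$S(\zeta)=\frac4{\varepsilon^2}\Big(\sqrt{1+\varepsilon\zeta}-1-\frac{\varepsilon\zeta}2\Big)+X\zeta-\log\zeta.$$

Let $X\in I=[-1.95,1.95]$, and for the moment treat $\varepsilon$ as an independent small real parameter. The function $S$ is analytic at $\varepsilon=0$, where it equals $-\zeta^2/2+X\zeta-\log\zeta$. At $\varepsilon=0$ it has nondegenerate saddles at $e^{\pm i\arccos(X/2)}$, and
$$\operatorname{Re}S(e^{i\chi})=\tfrac12+\tfrac14X^2-(\cos\chi-X/2)^2.$$
So these saddles are the only global maxima of $\operatorname{Re}S$ on the unit circle, and they are nondegenerate maxima.

For small $\varepsilon$, the implicit function theorem continues them to saddles $\zeta_X$ and $\overline{\zeta_X}$, analytic in $(X,\varepsilon)$, with $\operatorname{Im}\zeta_X>0$. On the circle $|\zeta|=|\zeta_X|$, the function $\operatorname{Re}S$ is a $C^2$-small perturbation of the one displayed, and it is stationary at the two saddles. So they remain its only global maxima, and remain nondegenerate.

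Laplace's method with one correction term, together with Stirling's formula, now gives uniformly
$$\frac{d!}{2\pi i}\oint\frac{e^{dS(\zeta)}\,d\zeta}{\zeta(1+\varepsilon\zeta)}=2\Big(\frac de\Big)^d\Big(\operatorname{Re}\,e^{dS(\zeta_X)+\Lambda+\Lambda_1/d}+O\big(d^{-2}e^{d\operatorname{Re}S(\zeta_X)}\big)\Big). \tag{17}$$
Here $\Lambda_1=\Lambda_1(X,\varepsilon)$ is analytic, and
$$\Lambda=-\log(1+\varepsilon\zeta_X)-\tfrac12\log D,\qquad D=\zeta_X^2S''(\zeta_X)=1-\zeta_X^2(1+\varepsilon\zeta_X)^{-3/2}.$$

Define $\mathcal A(X)>0$ and real $\Theta(X)$ by
$$\log\mathcal A+i\Theta=\log\Big(\frac{2e^\mu}x\Big(\frac d{e\varepsilon x}\Big)^d\Big)+dS(\zeta_X)+\Lambda+\frac{\Lambda_1}d .$$
Estimating the error in (16) by absolute values on the same circle, we obtain
$$Q(X)=\mathcal A(X)\big(\cos\Theta(X)+O(1/\mu)\big)\qquad(X\in I). \tag{18}$$
The derivative of $S(\zeta_X)$ with respect to $X$ is $\zeta_X$. Hence, on $I$,
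$$(\log\mathcal A)'=d\operatorname{Re}\zeta_X+O(1),\qquad(\log\mathcal A)''=d\big(\tfrac12+O(\varepsilon)\big),\qquad\Theta'\asymp d. \tag{19}$$

### 5.3. The smallest amplitude

Since $\operatorname{Re}\zeta_X=X/2+O(\varepsilon)$ in the $C^1$ norm, it has a unique zero $X_*=O(\varepsilon)$ in $I$.

**Lemma 6.** *For $X=X_*+O(1/d)$ we have $\Theta(X)=\Theta_0+O(1)$ and*
$$\log\frac{\mathcal A(X)}E=H+\frac{3(\Theta(X)-\Theta_0)^2-1}{12d}+O(1/\mu).$$

*Proof.* At $X_*$, write $\varepsilon\zeta_X=iT$ and $\sqrt{1+iT}=\sqrt{1+s^2}+is$. Then $T=2s\sqrt{1+s^2}$. The saddle equation is
$$\frac2\varepsilon\Big(\frac{\sqrt{1+s^2}-is}{1+2s^2}-1\Big)+X_*+\frac{i\varepsilon}T=0.$$
Its imaginary part says that $\varepsilon^2/4=s^2\sqrt{1+s^2}/(1+2s^2)$. So $s^2=\sigma$ by (1). Its real part gives $X_*=\frac2\varepsilon\big(1-\frac{\sqrt{1+\sigma}}{1+2\sigma}\big)$. Substitution yields, at $X_*$,
$$dS(\zeta_X)=\mu(\sqrt{1+\sigma}-1)-d\log(T/\varepsilon)+i\Theta_0,\qquad-\zeta_X^2=(1+2\sigma)\sqrt{1+\sigma},$$
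$$D=\frac{2\sqrt{1+\sigma}+i\sqrt\sigma\,(3+2\sigma)}{(\sqrt{1+\sigma}+i\sqrt\sigma)^3},\qquad|D|^2=\frac{4+5\sigma+2\sigma^2}{(1+2\sigma)^2}.$$
Since $|1+iT|=1+2\sigma$, these identities give exactly
$$\log\frac{\mathcal A(X_*)}E=H+\frac1d\operatorname{Re}\Lambda_1(X_*,\varepsilon).$$

The substitution $(X,\varepsilon,\zeta)\mapsto(-X,-\varepsilon,-\bar\zeta)$ conjugates both $S(\zeta)-S(\zeta_X)$ and $1+\varepsilon\zeta$. So it conjugates $\Lambda_1$. Thus $\operatorname{Re}\Lambda_1$ is jointly even in $(X,\varepsilon)$, and
$$\operatorname{Re}\Lambda_1(X_*,\varepsilon)=\operatorname{Re}\Lambda_1(0,0)+O(\varepsilon^2).$$
For $X=\varepsilon=0$ and even $d$, the left side of (17) equals
$$(-1)^{d/2}\frac{d!\,(d/2)^{d/2}}{(d/2)!}=(-1)^{d/2}\sqrt2\Big(\frac de\Big)^de^{d/2}\Big(1-\frac1{12d}+O(d^{-2})\Big).$$
Hence $\operatorname{Re}\Lambda_1(0,0)=-1/12$.

Finally, at $X_*$ the following values hold up to $O(\varepsilon^2)$:
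$$\zeta_X=i,\qquad D=2-\tfrac32i\varepsilon,\qquad\frac{\partial\zeta_X}{\partial X}=-\frac{\zeta_X^2}D=\tfrac12+\tfrac38i\varepsilon,$$
$$\operatorname{Im}\Lambda=-\tfrac58\varepsilon,\qquad\frac{\partial\Lambda}{\partial\zeta_X}=\tfrac i2-\tfrac14\varepsilon,\qquad\operatorname{Re}\frac{\partial\Lambda}{\partial X}=-\tfrac5{16}\varepsilon.$$
For $X=X_*+y/d$ with $y$ bounded, Taylor's theorem therefore gives
$$\Theta(X)-\Theta_0=y-\tfrac58\varepsilon+O(\varepsilon^2),$$
$$\log\frac{\mathcal A(X)}E=H+\frac1d\Big(\frac{y^2}4-\frac{5\varepsilon y}{16}-\frac1{12}+O(\varepsilon^2)\Big).$$
Completing the square and using $\varepsilon^2/d=4/\mu$ proves the lemma. ∎

## 6. Proof of Theorem 1

Call $X\in I$ a *crest* if $\Theta(X)\in\pi\mathbb Z$. By (19), consecutive crests are at distance $\asymp1/d$. Put
$$K=H+\frac{3\varphi^2-1}{12d}.$$
By (19), $\log\mathcal A$ is convex and attains its minimum at $X_*+O(1/d)$. The crest with the smallest $\mathcal A$ is therefore within $O(1/d)$ of $X_*$. Lemma 6 gives
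$$\mathcal A(X)\ge Ee^{K-O(1/\mu)}\quad\text{at every crest.} \tag{20}$$

In the next two lemmas, $C_1$ is a sufficiently large absolute constant, $d$ is large, and (2) holds.

**Lemma 7.** *If $K\ge C_1/\mu$, then $J_p^{d,n}$ is hyperbolic.*

*Proof.* We claim that every gap contains a point where $|Q|\ge Ee^{K-O(1/\mu)}$. Let $X'$ be the point of the gap given by (15).

First suppose $|X'|>1.9$. Choose a crest $X$ of the same sign with $|X|=1.9+O(1/d)$. By (19), $\mathcal A(X)\ge\mathcal A(X_*)e^{0.9d}$. Since $|X-X'|\le0.1+o(1)$, (15), (18) and Lemma 6 give
$$|Q(X')|\ge\mathcal A(X_*)e^{0.3d}\ge Ee^K.$$

Now suppose $|X'|\le1.9$. Apply (15) with a crest $X=X'+O(1/d)$. By (19) we have $\mathcal A(X)\asymp\mathcal A(X')$, so $|Q(X')|\gg\mathcal A(X')$. Hence $|\cos\Theta(X')|\gg1$ by (18). Move from $X'$ in the direction in which $|\cos\Theta|$ increases, until a crest is reached. By (18), $Q$ does not vanish on the way. So this crest lies in the same gap, and (20) proves the claim.

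By (14), $P$ and $Q$ have the same sign at these $d-1$ points. They also have the same sign as $X\to\pm\infty$, because both come from positive sequences. So $P$ has $d$ real zeros. ∎

**Lemma 8.** *Let $Y$ be a crest with $|\Theta(Y)-\Theta_0|\le2\pi$. Suppose that $\cos\Theta(Y)=-(-1)^{n+d}$ and $\log(\mathcal A(Y)/E)\le-C_1/\mu$. Then $J_p^{d,n}$ is not hyperbolic.*

*Proof.* Let $Y_-<Y<Y_+$ be consecutive crests. All three are within $O(1/d)$ of $X_*$, so $(\log\mathcal A)'=O(1)$ between them. For $X\in[Y_-,Y_+]$, put $\psi=\Theta(X)-\Theta(Y)\in[-\pi,\pi]$. Then
$$-(-1)^{n+d}Q(X)=\mathcal A(Y)\Big(\big(1+O(|\psi|/d)\big)\cos\psi+O(1/\mu)\Big)\le\mathcal A(Y)\big(1+O(1/\mu)\big).$$
Here we used $(1+O(|\psi|/d))\cos\psi\le1+O(d^{-2})$. By (14), $(-1)^{n+d}P>0$ on $[Y_-,Y_+]$.

The two terms on the right of (14) have opposite signs at $Y$ and equal signs at $Y_\pm$. Thus
$$\log|P(Y)|\le\log E+O(1/\mu),\qquad\log|P(Y_\pm)|\ge\log E-O(1/\mu). \tag{21}$$

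Suppose that $J_p^{d,n}$ is hyperbolic, and let $w_i$ be the zeros of the corresponding $W_d$. By (5), (13) and Lemma 5, on $[Y_-,Y_+]$ we have
$$\sum_i(w-w_i)^2=O(dh^2)=o(1).$$
In particular $ww_i=1+o(1)$ for all $i$. The Cauchy–Schwarz inequality gives
$$-(\log|P|)''=h^2\sum_i\frac{ww_i}{(w-w_i)^2}\gg\frac{h^2d^2}{\sum_i(w-w_i)^2}\gg d.$$
Since $|Y_\pm-Y|\gg1/d$, it follows that
$$\log|P(Y)|\ge\min_\pm\log|P(Y_\pm)|+\frac{c_1}d$$
for an absolute constant $c_1>0$. This contradicts (21), because $1/\mu=o(1/d)$. ∎

**The zero of $H$.** Put $\ell=\mu/(2d)$. Then $x=6d^2\ell^2/\pi^2$ and $\sigma=1/(2\ell)+O(\ell^{-2})$, so
$$\frac Hd=\ell-\log d-\frac32\log\ell-\log\frac{12\sqrt{2e}}{\pi^2}+O(1/\ell). \tag{22}$$
Thus $H$ is negative at the lower end of (2) and positive at the upper end.

By (1), the sum of the first two terms of $H$ is stationary in $\sigma$. Also $x\,\partial\sigma/\partial n=O(\sigma)$. Hence
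$$\frac{\partial H}{\partial n}=\frac1x\Big(\frac\mu2\Big(\sqrt{1+\sigma}-\frac12\Big)-d+O(\sigma)\Big)=\frac{\pi^2}{6\mu}\big(1+O(\varepsilon^2)\big). \tag{23}$$
So $\nu$ exists and is unique. Solving (22) shows that $\nu$ has the expansion (3), and so does $N_*(d)=\nu+O(\log d)$.

We have $\partial\Theta_0/\partial n=O(d/\mu^2)$. So for $n=\nu+O(\log d)$, we get $\Theta_0(n)=\Theta_0(\nu)+O(1/\mu)$. Together with (23), this gives
$$K(n)=\frac{\pi^2}{6\mu}\big(n-N_*(d)+O(1)\big). \tag{24}$$
By (23), we can also fix $C_2$ such that, within (2), we have $H\ge4/d$ for $n\ge\nu+C_2\log d$ and $H\le-4/d$ for $n\le\nu-C_2\log d$.

**Upper bound.** Let $C_3$ be a large constant and let $n\ge N_*(d)+C_3$ lie in (2). Then $K\ge C_1/\mu$. This follows from (24) if $n\le\nu+C_2\log d$, and from $H\ge4/d$ otherwise. So Lemma 7 applies. The range $\mu\ge3d\log d$ was covered by Theorem 2. Hence $N(d)\le N_*(d)+O(1)$.

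**Lower bound.** Let $k$ be an integer nearest to $\Theta_0(\nu)/\pi$. Consider the two largest integers $n\le N_*(d)-C_3$. For each of them, let $Y$ be the crest with $\Theta(Y)=k\pi$. By Lemma 6 and (24),
$$\log\frac{\mathcal A(Y)}E=K(n)+O(1/\mu)\le-\frac{C_1}\mu.$$
For one of the two integers, $(-1)^k=-(-1)^{n+d}$. Lemma 8 then gives $N(d)\ge N_*(d)-O(1)$.

**Failure below the transition.** Let $n\le\nu-C_2\log d$ lie in (2). The two crests whose phases bracket $\Theta_0$ have opposite values of $\cos\Theta$. By Lemma 6, both satisfy
$$\log\frac{\mathcal A}E\le-\frac4d+\frac{\pi^2}{4d}+O(1/\mu)\le-\frac1d.$$
Lemma 8 applies to one of them, so $J_p^{d,n}$ is not hyperbolic.

It remains to treat $\mu<d\log d$. Let $d'(n)$ be the largest integer with $1.2\,d'\log d'\le\pi\sqrt{2n/3}$. For the pair $(d',n)$, the parameter $\mu$ is asymptotic to $1.2\,d'\log d'$. By (22), its value at the zero of $H$ is asymptotic to $2d'\log d'$. So the preceding paragraph shows that $J_p^{d'(n),n}$ is not hyperbolic for $n\ge n_0$, where $n_0$ is absolute.

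If $n\ge n_0$ and $\mu<d\log d$, then $d'(n)<d$. So $J_p^{d,n}$ is not hyperbolic, by (4). If $n<n_0$ and $d\ge n_0+d'(n_0)$, then by (4) the hyperbolicity of $J_p^{d,n}$ would imply that of $J_p^{d'(n_0),n_0}$, which is false.

Since $N(d)=\nu+O(\log d)$, this proves the last assertion of Theorem 1. ∎
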